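# Efficiency of the extended rank likelihood for copula models with arbitrary margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extended rank likelihood of Hoff [*Ann. Appl. Stat.* **1** (2007) 265–283] is used to estimate a copula parameter from mixed binary, ordinal, count and continuous data. When there are ties it is not the likelihood of the observed ordering, and its theory for copula models has stopped at consistency. We show that its logarithm has a quadratic expansion in the semiparametric efficient score, uniformly over all marginal distributions. This gives a Bernstein–von Mises theorem and the efficiency of the posterior mean and of the maximizer. For the Gaussian copula, the only condition on the margins is that none is a point mass. The proof projects the copula score onto a space of varying coefficient functions by backfitting, and bounds the relative entropy between the actual sampling scheme and one in which the ties carry no information.

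**Keywords:** backfitting; Bernstein–von Mises theorem; copula; extended rank likelihood; mixed data; semiparametric efficiency; ties

## 1. Introduction

We study the copula model for mixed data of Hoff [7]. One observes $\mathbf Y^i=(Y_1^i,\dots,Y_d^i)$, $1\le i\le n$, where

$$Y_j^i=F_j^{-1}(U_j^i). \tag{1.1}$$

The latent vectors $\mathbf U^i$ are independent and have a copula $C_\theta$ with density $c_\theta$, and $\theta$ ranges over an open set $\Theta\subset\mathbb R^q$. The distribution functions $F_j$ are unknown and arbitrary. The data tell us that the latent sample $\mathsf U=(\mathbf U^1,\dots,\mathbf U^n)$ lies in

$$D=\{\mathsf u\in(0,1)^{nd}: u_j^i<u_j^k \text{ whenever } Y_j^i<Y_j^k\}.$$

The *extended rank likelihood* is

$$L_n(\theta)=\int_D p_\theta(\mathsf u)\,d\mathsf u,\qquad p_\theta(\mathsf u)=\prod_{i=1}^n c_\theta(\mathbf u^i). \tag{1.2}$$

It does not involve the margins. In practice it is multiplied by a prior density and treated as an ordinary likelihood.

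To see the difficulty in justifying this, let the first margin be binary. The set $D$ requires the latent values of the zeros to lie below those of the ones. The data also require the gap between the two groups to contain $F_1(0)$, and $D$ omits this constraint. So $L_n$ is not the probability of the observed ordering, and the usual identities for scores and likelihood ratios are unavailable. For count data, the number of omitted constraints grows without bound.

We prove that $L_n$ nevertheless behaves like an efficient likelihood. The posterior is asymptotically normal, its credible intervals have the correct asymptotic coverage, and its mean attains the semiparametric information bound. We assume that the copula density is smooth and that $\theta$ is identified. No regularity of the margins is needed, and they may have infinitely many atoms. Continuous margins are included, but for them $L_n$ is an ordinary marginal likelihood and the difficulty above does not arise. Our contribution concerns ties.

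The closest earlier result is that of Murray, Dunson, Carin and Lucas [15]. They proved posterior consistency for the Gaussian copula and left efficiency under mixed margins open, examining it by simulation. Feldman and Kowal [6] developed the method for missing data. Feldman and Gu [5] obtained posterior concentration with ties for another class of copulas, under a high-level condition on the limit of the likelihood. Hoff and Basu [8] studied the extended rank likelihood in regression with one ordinal response. Moment estimators for mixed data were given by Fan, Liu, Ning and Zou [4]. We know of no limit distribution for inference based on (1.2) in the presence of ties.

More is known for continuous margins. Hoff, Niu and Wellner [9], following Bickel and Ritov [2], proved local asymptotic normality of the Gaussian rank likelihood. Efficient rank estimators for Gaussian copulas are due to Klaassen and Wellner [11] and to Segers, van den Akker and Werker [16]. Efficient sieve estimators for general copulas are due to Chen, Fan and Tsyrennikov [3].

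One step of our proof resembles the projection method of Lee, Mammen and Park [12], which builds on Mammen, Linton and Nielsen [13]. To fit a varying coefficient model, they place the vector of univariate coefficient functions in a Hilbert space whose norm involves the multiplying covariates. They project a full-dimensional object onto that space and represent the projection by a geometric backfitting series. The scores for the margins in (1.1) also have a varying coefficient form, with the derivatives of $\log c_\theta$ as covariates, and the projection of the copula score onto them is given by a similar series. We show that the series converges in $L_p$ for some $p>2$, uniformly over the margins. This yields approximations with polynomially small errors. Such errors are enough, because the omitted constraints turn out to cost only a power of $\log n$ in relative entropy.

Section 2 describes the projection, Section 3 states the results, and Section 4 treats the Gaussian copula and other examples. The proofs are in the Appendix.

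## 2. The projection of the score

Let $\theta_0$ be the true parameter, and drop the subscript from $c_{\theta_0}$ and $C_{\theta_0}$. Write $P_\theta$ for the law with density $c_\theta$, $P=P_{\theta_0}$, and $\|\cdot\|$ for the $L_2$ norm. Put

$$\dot\ell_\theta=\nabla_\theta\log c_\theta,\qquad \dot\ell=\dot\ell_{\theta_0},\qquad Z_j=\partial_j\log c,\qquad \partial_j=\partial/\partial u_j .$$

Let $K_j$ be the closure of the range of $F_j$, and let $K=K_1\times\dots\times K_d$. The components of $[0,1]\setminus K_j$, which we call *gaps*, correspond to the atoms of $F_j$. Almost surely, $Y_j^i=Y_j^k$ for $i\ne k$ exactly when $U_j^i$ and $U_j^k$ lie in the same gap.

Let $\mathcal G_j$ be generated by the sets $\{u_j\le\tau_j\}$, $\tau_j\in K_j$, and let $\mathcal G=\mathcal G_1\vee\dots\vee\mathcal G_d$. Up to null sets, $\mathcal G$ is the information in one observation $\mathbf Y$. We write $E_{\mathcal G}$ for conditional expectation under $P$. The functions $1_\tau(\mathbf u)=1(\mathbf u\le\tau)$, $\tau\in K$, span a dense subspace of $L_2(\mathcal G)$.

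For $a\in L_2[0,1]$ with integral zero, let $A(u)=\int_0^u a$ and

$$(S_ja)(\mathbf u)=a(u_j)+A(u_j)Z_j(\mathbf u)=\frac{\partial_j\{A(u_j)c(\mathbf u)\}}{c(\mathbf u)} .$$

Extend $S_j$ linearly by $S_j1=0$, and put $S\mathbf a=\sum_jS_ja_j$ for $\mathbf a=(a_1,\dots,a_d)$. Thus $S\mathbf a$ is a varying coefficient function $\sum_jA_j(u_j)Z_j$ plus an additive term. This is the score operator of [1, Section 4.7] and [16].

Under the assumptions of Section 3, $S$ is bounded, and we show in Section A.1 that

$$E[1_\tau\,S_ja]=A(\tau_j)\dot C_j(\tau),\qquad \tau\in[0,1]^d. \tag{2.1}$$

Here $\dot C_j(\tau)=\partial_jC(\tau)\in[0,1]$ if $0<\tau_j<1$, and $\dot C_j(\tau)=0$ otherwise. For centered $a$, this gives

$$E(S_ka\mid U_j)=a(U_j)1(j=k),\qquad S_j^*1_\tau=\dot C_j(\tau)\{1(\cdot\le\tau_j)-\tau_j\}. \tag{2.2}$$

In particular, $E(Z_j\mid U_j)=0$.

Let $\mathcal H_j$ be the space of centered $\mathcal G_j$-measurable functions in $L_2[0,1]$, and let $\mathcal H=\mathcal H_1\times\dots\times\mathcal H_d$. By (2.2), $S^*$ maps $L_2(\mathcal G)$ into $\mathcal H$. We give $\mathcal H$ the norm $\|E_{\mathcal G}S\mathbf a\|$. It is equivalent to the usual norm, because conditioning $E_{\mathcal G}S\mathbf a$ on $\mathcal G_j$ recovers $a_j$:

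$$d^{-1}\|\mathbf a\|^2\le\|E_{\mathcal G}S\mathbf a\|^2\le\Lambda^2\|\mathbf a\|^2,\qquad \mathbf a\in\mathcal H, \tag{2.3}$$

where $\Lambda$ is the operator norm of $S$. For each coordinate of $\dot\ell$, define

$$\mathbf a^*=\mathop{\rm argmin}_{\mathbf a\in\mathcal H}\|E_{\mathcal G}(\dot\ell-S\mathbf a)\|,\qquad \ell^*=E_{\mathcal G}(\dot\ell-S\mathbf a^*).$$

Perturbing $\theta$ in direction $h$ and the margins with scores $a_j$ gives the observed-data score $E_{\mathcal G}(h^\top\dot\ell+S\mathbf a)$; see Section A.4. Hence $\ell^*$ is the efficient score in (1.1), and

$$I^*=E(\ell^*\ell^{*\top})=E(\ell^*\dot\ell^\top)$$

is the efficient information. Both depend on the margins through $K$.

The minimizer solves the backfitting equations

$$S_j^*E_{\mathcal G}\Big(\dot\ell-\sum_{k=1}^dS_ka_k^*\Big)=0,\qquad 1\le j\le d. \tag{2.4}$$

We solve them by damped simultaneous updates, which require no operator inversion.

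**Backfitting algorithm.** Start from $\mathbf a^{[0]}=0$. For $r=1,2,\dots$ and $1\le j\le d$, set

$$a_j^{[r]}=a_j^{[r-1]}+\Lambda^{-2}S_j^*E_{\mathcal G}\Big(\dot\ell-\sum_{k=1}^dS_ka_k^{[r-1]}\Big).$$

The algorithm is a tool for the proofs. The estimators of Section 3.3 use only $L_n$.

## 3. Theoretical properties

### 3.1. Convergence of the backfitting algorithm

Let $\bar u=u(1-u)$, $x_j=\log\{u_j/(1-u_j)\}$ and $W(\mathbf u)=\sum_j\log(1/\bar u_j)$. Then $W\ge1$, and Hölder's inequality gives $Ee^{W/(2d)}\le\pi$ under every copula.

**Assumptions.**

(A1) The density $c_\theta$ is positive on $(0,1)^d$, and $\log c_\theta$ is twice continuously differentiable in $(\theta,\mathbf x)$. For some $\kappa\ge1$, its first partial derivatives in these variables are $O(W)$ and its second partial derivatives are $O(W^\kappa)$, uniformly for $\theta$ in compact subsets of $\Theta$.

(A2) $E\{(\bar U_jZ_j)^4\mid U_j\}$ is bounded for $1\le j\le d$.

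These conditions concern only the copula. Below, $M$ is a constant that may change between occurrences. In Theorems 1–3 and their proofs, it depends neither on $n$ nor on the margins.

**Theorem 1.** *Assume (A1) and (A2). There are $p\in(2,4)$ and $\gamma\in(0,1)$, not depending on the margins, such that the unique solution of (2.4) in $\mathcal H$ satisfies*

$$\|\mathbf a^{[r]}-\mathbf a^*\|_p\le M\gamma^r,\qquad r\ge0.$$

*In particular, $\|\mathbf a^*\|_p\le M$.*

In [12], the contraction comes from Hilbert–Schmidt operators. Here it comes from (2.3), whose counterpart for continuous margins is in [1, 16]. The passage from $L_2$ to $L_p$ is the interpolation argument of Meyers [14].

### 3.2. Expansion of the extended rank likelihood

Let $R$ be the array of columnwise ranks of $\mathsf U$. Let $N_j$ be the partition of the ranks $1,\dots,n$ into consecutive blocks that share a value of $Y_j$, and let $N=(N_1,\dots,N_d)$. The set $D$ is a function of $(R,N)$.

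If $N$ were independent of $R$, then $L_n$ would be a likelihood given $N$. Let $\mathbb P$ be the true law of $(R,N)$. Let $\mathbb Q$ be the law under which $R,N_1,\dots,N_d$ keep their marginal distributions but are independent.

**Theorem 2.** *Assume (A1) and (A2). For $n\ge2$ and all margins, $\mathrm{KL}(\mathbb P\,\|\,\mathbb Q)\le M(\log n)^{\kappa+1}$. Consequently, if $t>0$ and $f\ge0$ is a nonrandom function on $(0,1)^{nd}$ with $\int f\le e^{-t}$, then*

$$\mathbb P\Big\{\int_Df>e^{-t/2}L_n(\theta_0)\Big\}\le\frac{M(\log n)^{\kappa+1}}{t}. \tag{3.1}$$

Thus a sufficiently rare set of latent configurations remains rare after conditioning on $D$. Define $\Delta_n=n^{-1/2}\sum_i\ell^*(\mathbf U^i)$.

**Theorem 3.** *Assume (A1) and (A2). There is $\alpha\in(0,1/2)$ such that*

$$\sup_{|h|\le n^\alpha}\Big|\log\frac{L_n(\theta_0+h/\sqrt n)}{L_n(\theta_0)}-h^\top\Delta_n+\frac12h^\top I^*h\Big|\le n^{-\alpha}$$

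*with probability tending to one, uniformly over all $F_1,\dots,F_d$.*

Because of the uniformity, the theorem also covers margins that change with $n$, such as measurements rounded to increasingly fine grids.

### 3.3. Asymptotic distribution of the posterior and the estimators

We now fix the margins and require that they identify $\theta_0$.

(A3) There is $M$ such that, for all $\theta\in\Theta$,

$$\rho(\theta):=\sup_{\tau\in K}|C_\theta(\tau)-C(\tau)|\ge M^{-1}\min(|\theta-\theta_0|,1).$$

**Theorem 4.** *Assume (A1)–(A3). Then $I^*$ is nonsingular, and the following hold.*

*(i) Let $\pi$ be a prior probability density on $\Theta$ that is continuous and positive at $\theta_0$. Under the posterior proportional to $\pi L_n$, the law of $\sqrt n(\theta-\theta_0)$ has total variation distance $o_p(1)$ from $N(I^{*-1}\Delta_n,I^{*-1})$.*

*(ii) Let $\hat\theta$ maximize $L_n$ over a compact subset of $\Theta$ having $\theta_0$ in its interior. Alternatively, let $\hat\theta$ be the posterior mean for a prior as in (i) with a finite first moment. In both cases,*

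$$\sqrt n(\hat\theta-\theta_0)=I^{*-1}\Delta_n+o_p(1)\xrightarrow{d}N(0,I^{*-1}),$$

*and $\hat\theta$ is regular and semiparametrically efficient in the model (1.1).*

Since $\Delta_n$ is asymptotically $N(0,I^*)$, part (i) shows that equal-tailed credible intervals for the coordinates of $\theta$ have their nominal coverage in the limit. Theorem 3 and part (ii) also give $2\log\{L_n(\hat\theta)/L_n(\theta_0)\}\to\chi^2_q$ in distribution for the maximizer.

## 4. The Gaussian copula and other examples

Let $C_\theta$ be the Gaussian copula with a positive definite correlation matrix $\Sigma_\theta$. Assume that $\theta\mapsto\Sigma_\theta$ is twice continuously differentiable and that

$$|\Sigma_\theta-\Sigma_{\theta_0}|\ge M^{-1}\min(|\theta-\theta_0|,1).$$

This includes the unrestricted model of [7], in which $\theta$ lists the correlations.

**Corollary.** *In this model, the conclusions of Theorem 4 hold whenever no $F_j$ is a point mass.*

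We check the assumptions. With $z_j=\Phi^{-1}(u_j)$,

$$\log c_\theta=-\tfrac12\log\det\Sigma_\theta-\tfrac12\mathbf z^\top(\Sigma_\theta^{-1}-I)\mathbf z .$$

We have $z_j^2\le2W$, and $z_j':=dz_j/dx_j=\bar u_j/\varphi(z_j)$ is bounded. Also $d^2z_j/dx_j^2=(1-2u_j)z_j'+z_j(z_j')^2$. This gives (A1).

Next, $\bar u_jZ_j=-z_j'\{(\Sigma_{\theta_0}^{-1}\mathbf z)_j-z_j\}$. Under $P$, the expression in braces is normal and independent of $z_j$. This gives (A2).

Finally, each $K_j$ contains a point $\tau_j\in(0,1)$. The derivative of the bivariate Gaussian copula at $(\tau_j,\tau_k)$ with respect to its correlation is a bivariate normal density, and so is positive. This gives (A3).

Conditions (A1) and (A2) also hold for the Frank family with $\theta>0$, whose density is smooth and positive on the closed cube. They hold for the Clayton family with $\theta>0$, where $\log c_\theta$ equals a smooth function of $\theta$ plus

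$$(1+\theta)\sum_jv_j-(d+1/\theta)\log\Big(\sum_je^{\theta v_j}-d+1\Big),\qquad v_j=-\log u_j .$$

In that case $\bar u_jZ_j$ is bounded and $\kappa=2$ suffices.

Our results are for fixed $d$. They do not cover singular copulas or a dimension that grows with $n$.

## Appendix: Technical details

We use repeatedly two consequences of (A1). Locally in $\theta$,

$$\Big|\log\frac{c_\theta}{c_{\theta'}}\Big|\le M|\theta-\theta'|W,\qquad \Big\|\frac{c_\theta}{c}-1-(\theta-\theta_0)^\top\dot\ell\Big\|\le M|\theta-\theta_0|^2. \tag{A.1}$$

The first bound and the exponential moment of $W$ justify differentiating under the integral sign in $\theta$.

### A.1. Proof of (2.1) and Theorem 1

By (A2) and Hardy's inequality at both endpoints, for $1<s\le4$ and centered $a$,

$$E|A(U_j)Z_j|^s\le M\int_0^1|A(u)/\bar u|^s\,du\le M_s\int_0^1|a|^s. \tag{A.2}$$

So $S$ is bounded on these $L_s$ spaces. By duality with $s=4/3$, $S^*$ is bounded on $L_4$.

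For a Borel set $B\subset(0,1)^{d-1}$, let $\pi_B(v)=\int_Bc(v,\mathbf u_{-j})\,d\mathbf u_{-j}$, with $v$ in position $j$. Condition (A2) gives $\int|\partial_jc|\,d\mathbf u_{-j}\le M/\bar u_j$ for almost every $u_j$. Hence

$$|\pi_B(v)-\pi_B(v')|\le M\Big|\int_v^{v'}\frac{dw}{\bar w}\Big|. \tag{A.3}$$

In particular, $c(v,\cdot)$ has mass one for every $v$, and $\dot C_j(\tau)=\pi_B(\tau_j)$ with $B=\{\mathbf u_{-j}\le\tau_{-j}\}$.

If $A$ is Lipschitz with compact support in $(0,1)$, integrating $\partial_j(Ac)$ over $\{\mathbf u\le\tau\}$ gives (2.1). The general case follows from (A.2) by approximation.

Let $\Pi$ be the orthogonal projection of $L_2[0,1]^d$ onto $\mathcal H$. It consists of conditioning and centering, so its $L_4$ norm is at most 2. Define

$$Q=(I-\Lambda^{-2}S^*E_{\mathcal G}S)\Pi,\qquad \mathbf b=\Lambda^{-2}S^*E_{\mathcal G}\dot\ell .$$

Then $\mathbf a^{[r]}=\sum_{s=0}^{r-1}Q^s\mathbf b$. By (2.3), the $L_2$ norm of $Q$ is at most $1-1/(d\Lambda^2)$. Its $L_4$ norm and $\|\mathbf b\|_4$ are at most $M$.

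The Riesz–Thorin theorem, applied to the complexification, gives $p\in(2,4)$ such that the $L_p$ norm of $Q$ is at most some $\gamma<1$. Neither $p$ nor $\gamma$ depends on the margins. The series therefore converges geometrically in $L_p$ to the unique solution of $\mathbf a=Q\mathbf a+\mathbf b$. In $\mathcal H$, this equation is (2.4). ∎

### A.2. Proof of Theorem 2

Let $O_j$ be the order statistics of column $j$ of $\mathsf U$. Since $N_j$ is a function of $O_j$, it suffices to bound the relative entropy of the law of $(R,O_1,\dots,O_d)$ with respect to the product of its marginals.

Let $\tilde O_1,\dots,\tilde O_d$ be independent vectors of uniform order statistics, independent of $\mathsf U$. Form $\tilde{\mathsf U}$ by arranging them according to the ranks $R$. The probability of the rank array $R$ is $(n!)^{-d}E\{p_{\theta_0}(\tilde{\mathsf U})\mid R\}$. The density ratio in question is therefore

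$$p_{\theta_0}(\mathsf U)\big/E\{p_{\theta_0}(\tilde{\mathsf U})\mid R\}.$$

Jensen's inequality gives

$$\mathrm{KL}(\mathbb P\,\|\,\mathbb Q)\le E\sum_i\{\log c(\mathbf U^i)-\log c(\tilde{\mathbf U}^i)\}. \tag{A.4}$$

Let $\xi_j^i=\operatorname{logit}\tilde U_j^i-\operatorname{logit}U_j^i$, and expand in the variables $\mathbf x$ about $\mathbf U^i$. The linear terms are $\bar U_j^iZ_j(\mathbf U^i)\xi_j^i$. They have mean zero, because $\xi_j^i$ depends only on column $j$ of $\mathsf U$ and on $\tilde O_j$, while $E(Z_j\mid U_j)=0$.

The function $W$ is convex in $\mathbf x$. So the sum of the remainders is at most $MV^\kappa\sum_{i,j}(\xi_j^i)^2$, where $V$ is the largest value of $W$ in the two samples. Exponential tails give $\|V^\kappa\|_2\le M(\log n)^\kappa$.

The logit of the $k$th uniform order statistic has the law of $\log\Gamma_k-\log\Gamma'_{n+1-k}$, for independent gamma variables with the indicated shapes. Moreover, $\|\log\Gamma_k-\log k\|_4\le Mk^{-1/2}$. Summing each column in rank order and using the Cauchy–Schwarz inequality, we bound (A.4) by

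$$M(\log n)^\kappa\sum_{k=1}^n\Big(\frac1k+\frac1{n+1-k}\Big)\le M(\log n)^{\kappa+1}.$$

For fixed $N$, the possible sets $D$ partition $(0,1)^{nd}$ up to a null set. Under $\mathbb Q$, each has conditional probability $P^n(D)=L_n(\theta_0)$ given $N$. Hence

$$E_{\mathbb Q}\Big\{\int_Df\Big/L_n(\theta_0)\Big\}=\int f .$$

By Markov's inequality, the event $\mathcal E$ in (3.1) has $\mathbb Q(\mathcal E)\le e^{-t/2}$. The entropy inequality

$$\mathbb P(\mathcal E)\log\{1/\mathbb Q(\mathcal E)\}\le\mathrm{KL}(\mathbb P\,\|\,\mathbb Q)+\log2$$

now proves (3.1). ∎

### A.3. Proof of Theorem 3

We decompose the score into four terms. The sample mean of the first is almost constant on $D$. The next two have negligible conditional means given $D$, and the last is small. All constructions apply to each coordinate of $\dot\ell$ separately.

Define the bounded operator $Tg=g-\sum_j(S_j^*g)(u_j)$ on $L_2(P)$. By (2.2),

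$$\psi_\tau:=T1_\tau=1_\tau-\sum_j\dot C_j(\tau)\{1(u_j\le\tau_j)-\tau_j\}.$$

Let $m\ge4$ be an integer. For $0\le l\le m$, mark the nearest points of $K_j$ on either side of $l/m$, including $l/m$ itself if it belongs to $K_j$. The marked points cut $[0,1]$ into at most $2m+1$ *cells*. A cell $(s,t]$ longer than $1/m$ has some $l/m$ in its interior, so $(s,t)$ is a gap. We call $(s+m^{-2},t-m^{-2}]$ the *core* of such a cell.

Let $\mathcal G^-$ be generated by the products of cells. Let $\mathcal G^+$ be the product over $j$ of the σ-fields of Borel sets that split no core. Then $\mathcal G^-\subset\mathcal G\subset\mathcal G^+$.

Put $b=(1/2-1/p)/8$. We will show that, for large $m$,

$$\dot\ell=\psi+S\mathbf a+k+r,\qquad \|r\|+\|\psi-\ell^*\|\le Mm^{-b}, \tag{A.5}$$

where:

- $\psi=\sum_\tau\gamma_\tau\psi_\tau$ is a finite sum over $\tau\in K$, with $\sum|\gamma_\tau|\le Mm^{d+1}$;
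- each $a_j$ is centered, $|a_j|\le Mm$, and $A_j$ has compact support in $(0,1)$;
- $|k|\le Mm$, $E(k\mid\mathcal G^+)=0$, and $k=0$ outside $[m^{-2},1-m^{-2}]^d$.

Take

$$m=\lfloor n^{1/(20d+20)}\rfloor,\qquad \beta=\frac b{20d+20},\qquad \alpha=\min\Big(\frac\beta5,\frac1{100\kappa}\Big),$$

and put $\delta=n^{-1/2+2\alpha}$ and $\Theta_n=\{|\theta-\theta_0|\le n^{-1/2+\alpha}\}$.

Let $S_\theta$ be $S$ with $c_\theta$ in place of $c$, and define

$$k_\theta=kc/c_\theta,\qquad r_\theta=\dot\ell_\theta-\psi-S_\theta\mathbf a-k_\theta .$$

We have $|A_j(u)|\le Mm\bar u$, and $c/c_\theta\le2$ on the support of $k$ for $\theta\in\Theta_n$ and large $n$. Thus (A1) gives, for $\theta,\theta'\in\Theta_n$,

$$|\psi|+|k_\theta|+|r_\theta|\le Mn^{1/20}W,\qquad |r_\theta-r_{\theta'}|\le Mn^{1/20}|\theta-\theta'|W^\kappa,\qquad \|r_\theta\|\le Mn^{-\beta}. \tag{A.6}$$

Write $P_{\mathsf u}$ for the empirical measure of a configuration $\mathsf u$. Write $\hat C_{\mathsf u}$ for its distribution function and $\hat C_{\mathsf u,j}$ for the margins of that function. Let $G$ be the set of configurations satisfying

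$$|(P_{\mathsf u}-P)(B)|\le\delta\sqrt{P(B)}+\delta^2\quad\text{for all rectangles }B, \tag{A.7}$$

$$|P_{\mathsf u}\dot\ell|\le\delta,\qquad P_{\mathsf u}W^\kappa\le PW^\kappa+1,\qquad \sup_{\theta\in\Theta_n}|(P_{\mathsf u}-P)r_\theta|\le\delta n^{-\beta}. \tag{A.8}$$

Let $E^D_\theta$ denote expectation over $\mathsf u$ with density $p_\theta1_D/L_n(\theta)$. We will prove that, with probability tending to one, $\mathsf U\in G$ and the following hold for all $\theta\in\Theta_n$:

$$E_\theta^D\Big[1_{G^c}\sum_iW(\mathbf u^i)\Big]\le n^{-2}, \tag{A.9}$$

$$E_\theta^D[P_{\mathsf u}S_\theta\mathbf a]=0,\qquad |E_\theta^D[P_{\mathsf u}k_\theta]|\le M/n, \tag{A.10}$$

$$|P_{\mathsf u}\psi-P_{\mathsf U}\psi|\le Mn^{-1/2-3\alpha}\quad\text{for }\mathsf u\in D\cap G. \tag{A.11}$$

These claims imply the theorem, as follows. The functions $\dot\ell_\theta$, $S_\theta\mathbf a$ and $k_\theta$ have $P_\theta$-mean zero, so $P_\theta r_\theta=-P_\theta\psi$. By (A.1) and (A.6),

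$$|Pr_\theta-P_\theta r_\theta|\le\|r_\theta\|\,\|c_\theta/c-1\|\le Mn^{-1/2+\alpha-\beta}.$$

Hence (A.8) gives $|P_{\mathsf u}r_\theta+P_\theta\psi|\le Mn^{-1/2-3\alpha}$ on $G$. Combining this with (A.6) and (A.9)–(A.11), we obtain

$$n^{-1}\nabla_\theta\log L_n(\theta)=E_\theta^D[P_{\mathsf u}\dot\ell_\theta]=P_{\mathsf U}\psi-P_\theta\psi+O(n^{-1/2-3\alpha})$$

uniformly on $\Theta_n$.

By (A.5) and Chebyshev's inequality, $|\sqrt n(P_{\mathsf U}-P)\psi-\Delta_n|\le n^{\alpha-\beta}$ with probability tending to one. For $\theta=\theta_0+h/\sqrt n\in\Theta_n$, (A.1) and (A.5) give

$$\sqrt n(P_\theta-P)\psi=I^*h+O(n^{\alpha-\beta}).$$

The gradient in $h$ of $\log L_n(\theta_0+h/\sqrt n)$ is therefore $\Delta_n-I^*h+O(n^{-3\alpha})$ for $|h|\le n^\alpha$. Integration along the segment from $0$ to $h$ proves the expansion. All bounds are uniform over the margins.

**Proof of (A.5).** Let $f^*=\dot\ell-\sum_jA_j^*(u_j)Z_j$. Theorem 1 and (A.2) give $\|f^*\|_p\le M$. Since $a_j^*$ is $\mathcal G_j$-measurable,

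$$\ell^*=E_{\mathcal G}f^*-\sum_ja_j^*(u_j).$$

By (2.4), $T\ell^*=\ell^*$. By (2.2), $T$ annihilates centered additive functions. Thus

$$\ell^*=TE_{\mathcal G}f^*,\qquad \dot\ell=\ell^*+S\mathbf a^*+(f^*-E_{\mathcal G}f^*). \tag{A.12}$$

Put $\epsilon=m^{-1/8}$. Replace $a_j^*$ by zero outside $\{u\in[\epsilon,1-\epsilon]:|a_j^*(u)|\le1/\epsilon\}$. Then subtract a constant on $[\epsilon,1-\epsilon]$ to restore integral zero, and call the result $a_j$. The discarded set has measure at most $M\epsilon$, so Hölder's inequality gives

$$\|\mathbf a-\mathbf a^*\|\le M\epsilon^{1/2-1/p}=Mm^{-b}.$$

Also $|a_j|\le M/\epsilon$, $|A_j|\le M$, and $A_j$ is supported in $[\epsilon,1-\epsilon]$.

Let $\chi_\epsilon$ be a product of piecewise linear cutoffs, equal to one on $[2\epsilon,1-2\epsilon]^d$ and to zero outside $[\epsilon,1-\epsilon]^d$. Define $f=\chi_\epsilon\{\dot\ell-\sum_jA_jZ_j\}$. By Hölder's inequality, (A.2) and (A1),

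$$\|f-f^*\|\le Mm^{-b},\qquad |f|\le M\epsilon^{-2},\qquad \int|\partial_j(fc)|\le M\epsilon^{-4}.$$

Let $J^\pm$ denote conditional expectation given $\mathcal G^\pm$ under Lebesgue measure. Each is a tensor product of univariate averaging operators $J_j^\pm$. We claim that, for Lipschitz $w$,

$$\int|(J^+-J^-)w|\le m^{-1}\sum_j\int|\partial_jw|. \tag{A.13}$$

In one dimension, $J_j^+$ is the identity on a cell of length at most $1/m$. That cell contributes at most $1/m$ times the oscillation of $w$ on it. On a longer cell, the part outside the core contributes at most $2m^{-2}$ times the oscillation. The core contributes no more, because $w-J_j^-w$ integrates to zero over the cell. This proves (A.13) in one dimension. The general case follows by telescoping, since all the operators are $L_1$ contractions.

We have $\int(1-\chi_{1/m})c\le M/m$, and (A2) gives $\int|\partial_j(\chi_{1/m}c)|\le M\log m$. So (A.13) yields $\int|(J^+-J^-)c|\le Mm^{-1}\log m$.

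Now let

$$f^\pm=E(f\mid\mathcal G^\pm)=J^\pm(fc)/J^\pm c .$$

Then

$$E|f^+-f^-|=\int|J^+(fc)-f^-J^+c|\le\int|(J^+-J^-)(fc)|+\|f\|_\infty\int|(J^+-J^-)c|\le M\epsilon^4 .$$

Since $|f^\pm|\le M\epsilon^{-2}$, it follows that $\|f^+-f^-\|\le M\epsilon$. As $\mathcal G^-\subset\mathcal G\subset\mathcal G^+$, both $f^+$ and $f^-$ lie within $Mm^{-b}$ of $E_{\mathcal G}f^*$ in $L_2(P)$.

Take $\psi=Tf^-$ and $k=f-f^+$. The bounds in (A.5) follow from (A.12) and the boundedness of $S$ and $T$. The function $f^-$ is constant on each of at most $(2m+1)^d$ boxes with corners in $K$. Each box indicator is a signed sum of $2^d$ functions $1_\tau$, which gives the stated form of $\psi$. Finally, all cores lie in $[m^{-2},1-m^{-2}]$, which gives the stated support of $k$.

**Proof of (A.9).** We first show that

$$P^n(G^c)\le\exp(-n^{4\alpha}/M) \tag{A.14}$$

for large $n$.

For (A.7), apply Bernstein's inequality, with half the stated tolerance, to the polynomially many rectangles with corners in $n^{-1}\mathbb Z^d$. Every rectangle lies between two such rectangles whose probabilities differ by at most $4d/n$, and $1/n=o(\delta^2)$.

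For (A.8), truncate the functions to $\{W\le n^{4\alpha}\}$. This changes the sample with probability at most $\pi n\exp\{-n^{4\alpha}/(2d)\}$, and changes the means by less than any power of $1/n$. The truncated $r_\theta$ are bounded by $Mn^{1/20+4\alpha}$ and have variances at most $Mn^{-2\beta}$. Bernstein's inequality bounds the probability of a deviation $\delta n^{-\beta}/2$ by $2\exp(-n^{4\alpha}/M)$. A union bound over an $n^{-2}$-net of $\Theta_n$ and the Lipschitz bound in (A.6) handle the supremum. The same truncation and Bernstein's inequality apply to $\dot\ell$ and $W^\kappa$. This proves (A.14), and hence $\mathsf U\in G$ with probability tending to one.

For $\theta$ within $n^{-2}$ of a net point $\theta'$, (A.1) gives

$$p_\theta(\mathsf u)\le p_{\theta'}(\mathsf u)\exp\Big\{Mn^{-2}\sum_iW(\mathbf u^i)\Big\}. \tag{A.15}$$

Also $E\{(c_{\theta'}/c)^2e^{2Mn^{-2}W}\}\le1+O(n^{-1+2\alpha})$. Summing over the net yields

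$$E\sup_{\theta\in\Theta_n}(p_\theta/p_{\theta_0})^2\le\exp(Mn^{2\alpha}).$$

By Hölder's inequality and (A.14), the function

$$g(\mathsf u)=1_{G^c}(\mathsf u)\sum_iW(\mathbf u^i)\sup_{\theta\in\Theta_n}p_\theta(\mathsf u)$$

has integral at most $\exp(-n^{4\alpha}/M)$. Theorem 2 shows that, with probability tending to one,

$$\int_Dg\le\exp(-n^{4\alpha}/M)\,L_n(\theta_0).$$

In particular, $P^n(D\cap G)\ge L_n(\theta_0)/2$. On $G$, Taylor's formula and (A.8) give $|\log(p_\theta/p_{\theta_0})|\le Mn^{3\alpha}$ for $\theta\in\Theta_n$. So $L_n(\theta)\ge\exp(-Mn^{3\alpha})L_n(\theta_0)$. Dividing the last display by this bound proves (A.9).

**Proof of (A.10).** For small $t$, the map $u\mapsto u+tA_j(u)$ is an increasing bi-Lipschitz bijection of $(0,1)$. Applying these maps to the columns sends $D$ onto itself. With $\mathbf A(\mathbf u)=(A_1(u_1),\dots,A_d(u_d))$, a change of variables gives

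$$L_n(\theta)=\int_D\prod_i\Big[c_\theta\{\mathbf u^i+t\mathbf A(\mathbf u^i)\}\prod_j\{1+ta_j(u_j^i)\}\Big]\,d\mathsf u .$$

The maps move $\mathbf x$ by $O(t)$, so (A1) permits differentiation at $t=0$. This proves the first assertion.

For the second, fix $\mathsf U\in G$. Let $G_1$ be the set of $\mathsf u$ such that, for each $j$ and each cell $(s,t]$ with a core,

$$\hat C_{\mathsf u,j}(s+m^{-2})\ge\hat C_{\mathsf U,j}(s),\qquad \hat C_{\mathsf u,j}(t-m^{-2})\le\hat C_{\mathsf U,j}(t).$$

Since $\delta=o(m^{-2})$, (A.7) gives $G\subset G_1$ for large $n$.

On $G_1$, all values $u_j^i$ in this core have ranks in $(n\hat C_{\mathsf U,j}(s),\,n\hat C_{\mathsf U,j}(t)]$. These ranks belong to one block of $N_j$. Moving values within the core only permutes ranks within that block, so it affects membership of neither $G_1$ nor $D$. Thus $1_{D\cap G_1}$ is almost everywhere equal to a $(\mathcal G^+)^{\otimes n}$-measurable function.

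Since $k_\theta c_\theta=kc$ and $E(k\mid\mathcal G^+)=0$, integrating first over $\mathbf u^i$ gives $E_\theta^D[1_{G_1}k_\theta(\mathbf u^i)]=0$. The contribution from $G_1^c\subset G^c$ is bounded by (A.6) and (A.9).

**Proof of (A.11).** We adapt the usual linearization of the empirical copula; compare Stute [17].

Fix $\tau\in K$ and $\mathsf u\in D\cap G$. Since $\tau_j$ lies in no gap, $U_j^i\le\tau_j<U_j^k$ implies $Y_j^i<Y_j^k$, and hence $u_j^i<u_j^k$. So there is $\tau_j'\in[0,1]$ with

$$\{i:u_j^i\le\tau_j'\}=\{i:U_j^i\le\tau_j\}.$$

We take $\tau_j'=\tau_j$ if $\tau_j\in\{0,1\}$. It follows that

$$\hat C_{\mathsf u}(\tau')=\hat C_{\mathsf U}(\tau),\qquad \hat C_{\mathsf u,j}(\tau_j')=\hat C_{\mathsf U,j}(\tau_j). \tag{A.16}$$

Put $e_j=\tau_j'-\tau_j$. Applying (A.7) to both configurations gives $|e_j|\le4\delta$. If $\bar\tau_j\le n^{-1/4}$, applying it to intervals ending at the nearer endpoint gives $|e_j|\le M\delta n^{-1/8}$.

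By (A.16),

$$P_{\mathsf U}\psi_\tau-P_{\mathsf u}\psi_\tau=\hat C_{\mathsf u}(\tau')-\hat C_{\mathsf u}(\tau)-\sum_j\dot C_j(\tau)\{\hat C_{\mathsf u,j}(\tau_j')-\hat C_{\mathsf u,j}(\tau_j)\}.$$

The right side is a linear combination of the empirical measures of at most $2d$ rectangles, each of probability at most $4\delta$. By (A.7), it equals

$$C(\tau')-C(\tau)-\sum_j\dot C_j(\tau)e_j+O(\delta^{3/2}).$$

We pass from $\tau$ to $\tau'$ one coordinate at a time. If $\bar\tau_j\le n^{-1/4}$, the $j$th step differs from $\dot C_j(\tau)e_j$ by at most $|e_j|\le M\delta n^{-1/8}$.

Suppose instead that $\bar\tau_j>n^{-1/4}$, and let $w=\delta^{1/2}n^{-1/8}$. Within distance $w+4\delta=o(n^{-1/4})$ of $\tau_j$, every $\pi_B$ is Lipschitz with constant $Mn^{1/4}$, by (A.3). Let $B$ be the symmetric difference of the orthants in the other coordinates at $\tau$ and at the current step. Uniformity of the margins of $P$ gives $\int_0^1\pi_B\le4d\delta$. Averaging over an interval of length $w$ yields

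$$\pi_B(\tau_j)\le4d\delta/w+Mn^{1/4}w\le M\delta^{1/2}n^{1/8}.$$

Along the $j$th step, $\dot C_j$ therefore differs from $\dot C_j(\tau)$ by at most $M\delta^{1/2}n^{1/8}$. The error of that step is at most $M\delta^{3/2}n^{1/8}$.

In both cases, $|P_{\mathsf U}\psi_\tau-P_{\mathsf u}\psi_\tau|\le Mn^{-5/8+3\alpha}$. Since $\sum|\gamma_\tau|\le Mn^{1/20}$ and $\alpha\le1/100$, this proves (A.11) and completes the proof of Theorem 3. ∎

### A.4. Proof of Theorem 4

Suppose that $h^\top I^*h=0$. Then $E_{\mathcal G}h^\top\dot\ell=E_{\mathcal G}S\mathbf a$ for some $\mathbf a\in\mathcal H$. Every $C_\theta$ has uniform margins, so $E(\dot\ell\mid U_j)=0$. Conditioning on $\mathcal G_j$ gives $a_j=0$ for all $j$. Hence $E(1_\tau h^\top\dot\ell)=0$ for $\tau\in K$, and (A.1) gives $\rho(\theta_0+th)=O(t^2)$. By (A3), $h=0$. Thus $I^*$ is nonsingular.

We next bound $L_n$ outside $\Theta_n$. Relation (A.16) holds for every $\mathsf u\in D$. Copulas are 1-Lipschitz in each coordinate, so it implies

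$$\rho(\theta)\le(d+1)\big(\|\hat C_{\mathsf u}-C_\theta\|_\infty+\|\hat C_{\mathsf U}-C\|_\infty\big),\qquad \mathsf u\in D .$$

The last norm is $O_p(n^{-1/2})$. By (A3), there is $M_0$ such that, with probability tending to one,

$$D\subset B_\theta:=\{\mathsf u:\|\hat C_{\mathsf u}-C_\theta\|_\infty\ge n^{-1/2+\alpha}/M_0\}\qquad\text{for all }\theta\notin\Theta_n .$$

Kiefer's inequality [10] states that an empirical distribution function on $\mathbb R^d$ deviates from its mean by at least $t$ in supremum norm with probability at most $M_de^{-nt^2}$. So $P_\theta^n(B_\theta)\le M\exp(-n^{2\alpha}/M_0^2)$.

Apply Theorem 2 to $f=\int_{\Theta\setminus\Theta_n}1_{B_\theta}\,p_\theta\,\pi(\theta)\,d\theta$. With probability tending to one,

$$\int_{\Theta\setminus\Theta_n}L_n(\theta)\pi(\theta)\,d\theta\le\exp(-n^{2\alpha}/M)\,L_n(\theta_0). \tag{A.17}$$

If the prior has a finite first moment, the same argument allows the extra factor $|\theta-\theta_0|$ in the integrand.

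For a compact $\Theta_0\subset\Theta$, choose an $n^{-2}$-net of polynomial size in $\Theta_0\setminus\Theta_n$. Apply Theorem 2 to

$$f=\sum_{\theta'\text{ in the net}}1_{B_{\theta'}}\,p_{\theta'}\exp\Big\{Mn^{-2}\sum_iW(\mathbf u^i)\Big\}.$$

Its integral is at most $\exp(-n^{2\alpha}/M)$, by the Cauchy–Schwarz inequality. In view of (A.15), with probability tending to one,

$$\sup_{\theta\in\Theta_0\setminus\Theta_n}L_n(\theta)\le\exp(-n^{2\alpha}/M)\,L_n(\theta_0). \tag{A.18}$$

By Theorem 3 and continuity of $\pi$, the unnormalized posterior density of $h=\sqrt n(\theta-\theta_0)$ satisfies

$$\frac{(\pi L_n)(\theta_0+h/\sqrt n)}{(\pi L_n)(\theta_0)}=\{1+o_p(1)\}\exp\big(h^\top\Delta_n-\tfrac12h^\top I^*h\big)$$

uniformly for $|h|\le n^\alpha$. Outside this ball, the integral of the left side is $o_p(1)$ by (A.17). So is the integral of the Gaussian factor, because $\Delta_n=O_p(1)$. This proves (i). The same argument with the factor $|h|$ gives the expansion of the posterior mean.

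By (A.18), the maximizer lies in $\Theta_n$ with probability tending to one. Let $\hat h=\sqrt n(\hat\theta-\theta_0)$. Comparing the values of the expansion in Theorem 3 at $\hat h$ and at $I^{*-1}\Delta_n$ gives

$$(\hat h-I^{*-1}\Delta_n)^\top I^*(\hat h-I^{*-1}\Delta_n)\le4n^{-\alpha}$$

with probability tending to one. This is the required expansion.

It remains to confirm that $\ell^*$ is the efficient score. For bounded $\mathbf a\in\mathcal H$, consider the path with parameter $\theta_0+th$ and margins $F_j+tA_j\circ F_j$. These margins have scores $a_j$, and such scores are dense in the full tangent space of each $F_j$. The observations along the path have the law of $(F_j^{-1}(U_j))_j$ when $\mathbf U$ has density

$$g_t(\mathbf u)=c_{\theta_0+th}\{\mathbf u+t\mathbf A(\mathbf u)\}\prod_j\{1+ta_j(u_j)\}.$$

Since $|A_j(u)|\le M\bar u$, (A1) gives $|\partial_t\log g_t|\le MW$ for small $t$. By dominated convergence, $(g_t/c-1)/t\to h^\top\dot\ell+S\mathbf a$ in $L_2(P)$.

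The observed-data likelihood ratio is $E_{\mathcal G}(g_t/c)$. The path is therefore differentiable in quadratic mean, with score $E_{\mathcal G}(h^\top\dot\ell+S\mathbf a)$. By (2.3), the closure of the nuisance scores is $E_{\mathcal G}S\mathcal H$, so the efficient score is $\ell^*$. An estimator that is asymptotically linear with influence function $I^{*-1}\ell^*$ is regular and efficient for this tangent set [18, Lemmas 25.23 and 25.25]. ∎
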